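# Dileptons via color dipoles at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The color dipole description of inclusive Drell-Yan production is extended to next-to-leading order in $\alpha_s$. We derive a finite $\overline{\rm MS}$ cross section, differential in the mass, rapidity and transverse momentum of the pair. It covers all photon polarizations and both incident quarks and gluons, with exact color and eikonal multiple scattering to all orders. The collinear and rapidity divergences are shown to reproduce DGLAP and Balitsky-Kovchegov evolution. At large $N_c$ the only target input is the dipole amplitude of deep inelastic scattering.

## I. Introduction

Drell-Yan (DY) pairs are among the cleanest probes of gluon fields at small $x$, because they neither rescatter nor hadronize. In the target rest frame they are radiated by a fast parton, and the rate is given by the dipole cross section measured in deep inelastic scattering (DIS) [1,2].

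Kopeliovich, Rezaeian, Pirner and Schmidt [3] used this relation to describe the $p_T$ spectra of dileptons and direct photons. Their radiation vertex is of lowest order in $\alpha_s$, and higher orders were assumed to be absorbed in the fit to DIS. The scale of the parton densities had to be estimated, and incident gluons did not contribute.

Later studies of the inclusive spectrum added small-$x$ evolution, angular distributions and Sudakov factors [4–6], but not the full correction to the vertex. Meanwhile DIS [7–10] and hadron production [11] have reached next-to-leading order (NLO), and NLO fits of the dipole amplitude exist [12]. The work closest to ours is that of Taels [13], who computed a DY pair plus a jet at NLO. That calculation requires a jet and is restricted to incident quarks. The gluon channel has been studied for real photons [14]. To our knowledge, the NLO cross section for inclusive DY production in the dipole approach has not been obtained.

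We derive it here; the result is Eqs. (29)–(32). Two observations keep the calculation short. First, the inclusive cross section is the norm of a single commutator, which can be evaluated on bare partons without final-state collinear divergences. Second, all the amplitudes are crossings of two tree-level kernels and one loop factor. We work at dilepton mass $M>0$ and do not treat real photons.

## II. Color dipole formalism

The projectile is described by collinear parton densities, with massless $u,d,s$ quarks of charges $Z_f$. The target acts at light-cone time zero through the eikonal operator $\mathcal S$. It multiplies a quark, antiquark or gluon at transverse position $x_n$ by the Wilson line $V_n$, $V_n^*$ or $U_n$, where $V^\dagger t^aV=U^{ab}t^b$. We take $V(x)$ smooth and equal to 1 outside a bounded region. The target average $\langle\dots\rangle$ is even under charge conjugation, as for Pomeron exchange.

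We use the gauge $A^+=0$ and $d=2-2\epsilon$ transverse dimensions, with scale $\mu$. Plus momenta $z_n$ are measured in units of the photon's $q^+$, and time is $t=x^+/2q^+$. A parton then has energy $p_n^2/z_n$, and we set $v_n=p_n/z_n$. The incident parton has $z=1/\alpha$, where $\alpha$ is the fraction taken by the photon. Gluons with plus momentum below a cutoff $z_c$ belong to the target. We write $x_{mn}=x_m-x_n$, $\int_x=\int d^dx$, $\int_k=\int d^dk/(2\pi)^d$, $\bar\xi=1-\xi$ for any fraction, and

$$a_s=\frac{\alpha_sC_F}{2\pi},\qquad P(\xi)=1+\bar\xi^2,\qquad P_\epsilon(\xi)=P(\xi)-\epsilon\xi^2 .$$

Let $J(t)$ be the current projected on the momentum and polarization of the photon, evolved with the QCD Hamiltonian $H$ in vacuum. Let $|z\rangle$ be the dressed incident parton. Emission after the collision gives $J(t)\mathcal S|z\rangle$, and emission before it gives $\mathcal SJ(t)|z\rangle$. An isolated parton cannot radiate, so on $|z\rangle$ the time integral over $t<0$ is minus the one over $t>0$. Summing over hadronic final states and omitting $Z_f^2$, we get

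$$\sigma\equiv\frac{d\sigma}{d\ln\alpha\,d^2p_T}=\frac{\alpha_{em}}{4\pi^2}\Big\langle\big\|\,[\mathcal J,\mathcal S]\,|z\rangle\big\|^2\Big\rangle,\qquad \mathcal J=i\int_0^\infty\! dt\,e^{i(M^2+p_T^2+i0)t}J(t).\tag{1}$$

The plus-momentum delta function is removed from the norm. Similar operator formulas are used for gluon production [15]. The norm does not depend on the basis, so we evaluate it on bare Fock states.

We use the standard light-cone vertices [16], written with Hermitian transverse matrices $\{\gamma^i,\gamma^j\}=2\delta^{ij}$ and $\hat v=v\cdot\gamma$. A gluon with fraction $z_2$ and polarization $j$ couples to a quark through

$$\sqrt{\alpha_s/|z_2|}\;t^a\,\big(2v_2^j-\hat v_{\rm out}\gamma^j-\gamma^j\hat v_{\rm in}\big).$$

Instantaneous gluon exchange gives $4\alpha_s\,t^a\!\otimes t^a/z_2^2$. At $p_T=0$ the photon vertices are $\Gamma_i=\gamma^i\hat v_{\rm in}+\hat v_{\rm out}\gamma^i$ for transverse ($T$) polarization $i$, and $\Gamma_L=2M$ for longitudinal ($L$) polarization. The part of the $L$ polarization vector along $q^\mu$ only adds a multiple of $J^+(0)$ to $\mathcal J$, and this commutes with $\mathcal S$.

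Let $\chi_z$ and $A_z$ annihilate a quark or gluon for $z>0$, and create an antiquark or gluon for $z<0$. The normal-ordered expansion of $\mathcal J$ begins with

$$\mathcal J=\int\chi^\dagger_{-z_1}(x_1)\,\Phi_{01}\,\chi_{z_0}(x_0)+\int\!\sqrt{\frac{\alpha_s}{|z_2|}}\,\chi^\dagger_{-z_1}(x_1)\,t^a\Phi^j_{012}\,\chi_{z_0}(x_0)A^{aj}_{z_2}(x_2)+\dots\tag{2}$$

The fractions have either sign and add up to 1. Invariance under transverse boosts gives

$$\Phi=\exp\Big(-ip_T\cdot\sum_n z_nx_n\Big)\Psi,\tag{3}$$

where $\Psi$ is the kernel at $p_T=0$. There Eq. (1) implies

$$[\mathcal J,H]+Q^2\mathcal J=J(0),\qquad Q^2\equiv-M^2-i0 .\tag{4}$$

For positive fractions and $Q^2>0$, the same equation defines the photon wave functions of DIS.

### A. Tree-level kernels

A tilde denotes momentum space, with Fourier factor $e^{-i\sum p_n\cdot x_n}$. With $E=\sum p_n^2/z_n$, Eq. (4) gives $\tilde\Psi=\Gamma/(E+Q^2)$ and

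$$(E+Q^2)\tilde\Psi^j=-\tilde\Psi(0{+}2,1)\,(2u^j-\xi\hat u\gamma^j)+(2u'^j-\xi'\gamma^j\hat u')\,\tilde\Psi(0,1{+}2)-I^j.\tag{5}$$

Here $u=v_2-v_0$, $u'=v_2-v_1$, $\xi=z_2/(z_0+z_2)$ and $\xi'=z_2/(z_1+z_2)$. The contact term comes from the covariant derivative in $\Gamma_i$. It vanishes for $L$, and for $T$ it is

$$I^j=\frac{\gamma^i\gamma^j}{z_0+z_2}-\frac{\gamma^j\gamma^i}{z_1+z_2}.$$

To pass to position space, write the denominators as integrals over $\tau=it$. Let $k$, $y$ and $\nu$ be the relative momentum, separation and reduced mass of the gluon and its emitter. The integral over the time of the gluon vertex is

$$\int_k e^{-ik\cdot y}\,\frac{k}{\nu}\int_0^\tau d\tau' e^{-\tau'k^2/\nu}=-\frac{iy}{2\pi y^2}\,e^{-\nu y^2/4\tau}\qquad(d=2).$$

All Gaussian integrals converge when each reduced mass is given an imaginary part $+i0$. This fixes every branch below.

The Gaussians combine into $e^{-X^2/4\tau}$, with $X^2=\sum_{m<n}z_mz_nx_{mn}^2$. With $\rho=\sqrt{-X^2-i0}$, the last integral is one of

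$$\mathcal K_0=\int_0^{i\infty}\!\frac{d\tau}{2\tau}e^{-\tau Q^2-X^2/4\tau}=K_0(M\rho),\qquad \mathcal K_1=\int_0^{i\infty}\!\frac{d\tau}{4\tau^2}e^{-\tau Q^2-X^2/4\tau}=-\frac{M}{\rho}K_1(M\rho).\tag{6}$$

Define

$$\psi_L(z_0,z_1,r)=\frac{z_0z_1}{\pi}M\mathcal K_0,\qquad \psi_i(z_0,z_1,r)=-\frac{iz_0z_1}{2\pi}\big(z_1\gamma^i\hat r-z_0\hat r\gamma^i\big)\mathcal K_1,\tag{7}$$

$$\varphi^j(\xi,y)=-\frac{i}{2\pi}\,\frac{2y^j-\xi\gamma^j\hat y}{y^2}.\tag{8}$$

Then $\Psi_{01}=\psi(z_0,z_1,x_{01})$, and

$$\Psi^j_{012}=\psi(z_0{+}z_2,z_1,x_{[02]}{-}x_1)\,\varphi^{j\dagger}(\xi,x_{20})+\varphi^j(\xi',x_{21})\,\psi(z_0,z_1{+}z_2,x_0{-}x_{[12]})-\frac{z_0z_1z_2}{4\pi^2}\mathcal K_1I^j .\tag{9}$$

Here $x_{[mn]}=(z_mx_m+z_nx_n)/(z_m+z_n)$, and every $\mathcal K$ in Eq. (9) contains the three-parton $X^2$. The poles of the last two terms at $z_1+z_2=0$ cancel. For positive fractions this is the $q\bar qg$ wave function of Ref. [8].

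### B. One-loop kernel

We need the $O(\alpha_s)$ correction $\Psi^{(1)}$ to $\Psi_{01}$. It is known for DIS [9,10]. The integrated formula does not say how to continue its logarithms to $z_1<0$, so we derive it for both signs.

The correction comes from double contractions in Eq. (4). Contract a gluon with fraction $z_2$ and a quark field with fraction $z_0-z_2$. The two orderings give $\theta(z_2)\theta(z_0-z_2)$ and $\theta(-z_2)\theta(z_2-z_0)$. They add, since the fermionic sign compensates that of the commutator. Hence $z_2=\xi z_0$ with $z_c/|z_0|<\xi<1$, for either sign of $z_0$. The same holds on line 1.

In the instantaneous exchange the intermediate quark fraction runs over $(0,1)$. We split this range into the oriented intervals $(0,z_0)$ and $(z_0,1)$, which is also valid for $z_0>1$. Self-inertia terms are scaleless.

Put $p=p_0=-p_1$, $r=x_{01}$ and

$$w=z_1+\xi z_0,\quad m=z_0z_1,\quad m'=w\bar w,\quad \nu=\xi\bar\xi z_0,\quad k'=\bar\xi p-k .$$

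Then

$$\Big(\frac{p^2}{m}+Q^2\Big)\tilde\Psi^{(1)}=-\alpha_sC_F\!\int\!\frac{d\xi}{\xi}\int_k\Big[\tilde\Psi^j\,\frac{2k^j-\xi\gamma^j\hat k}{\nu}-\frac{4}{\xi z_0}\tilde\Psi(\bar w,w;k')\Big]+(0\leftrightarrow1).\tag{10}$$

The kernel $\tilde\Psi^j$ has fractions $(\bar w,z_1,\xi z_0)$, with $u=k/\nu$, $u'=k/(\xi z_0)+p/m$ and $\xi'=\xi z_0/w$. The exchange $0\leftrightarrow1$ also reverses $p$ and the order of the matrices. The first term of Eq. (5) yields the self-energy, and the second the vertex correction. The contact term is odd in $k$ and drops out.

The right side of Eq. (10) is the Laplace transform of $\tau^{\epsilon-1}f(\tau)$. By dimensions, $f$ depends on $\tau$ only through $\tau p^2$, and the Gaussian integrals make it regular at zero. In the $\tau$ representation, therefore,

$$\tilde\Psi^{(1)}(\tau)=e^{-\tau p^2/m}\Big[\frac{\tau^\epsilon}{\epsilon}f(0)+\int_0^\tau\frac{d\tau'}{\tau'}\big(e^{\tau'p^2/m}f(\tau')-f(0)\big)\Big]+O(\epsilon).\tag{11}$$

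It suffices to know $f$ at $d=2$, and its leading small-$p$ term $f(0)$ through $O(\epsilon)$.

*The source at $d=2$.* In position space the $k$ integral applies $i\partial/\partial x_{20}$ to Eq. (9) at $x_{20}=0$, with $x_{[02]}$ fixed. The Gaussian is stationary there, so only the prefactor of the vertex term is differentiated. The derivative of $x_{21}/x_{21}^2$ gives a delta function and a traceless tensor, and the tensor vanishes in the spin sum.

For $L$, the delta function carries the factor $4-2\xi-2\xi'$. The instantaneous exchange cancels the 4, and $(\xi+\xi')m'=\nu(1+\xi z_0)$. For $T$, only the derivative of $x_0-x_{[12]}=(z_1r-\xi x_{20})/w$ survives. Including the self-energy, the sources in units of $a_s\,d\xi/\xi$ are

$$\begin{aligned}L:&\quad \Big[\bar\xi(1+\xi z_0)\frac{4\pi}{m}\delta^2(r)-\frac{P(\xi)}{\tau}\Big]\Psi(\tau),\\ T:&\quad \frac{4}{mr^2}\Psi(\tau)\Big|_{\hat r\gamma^i\to\bar\xi^2\hat r\gamma^i}-\frac{P(\xi)}{\tau}\Psi(\tau).\end{aligned}\tag{12}$$

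Integrating over $\xi$ and adding $0\leftrightarrow1$ gives $a_sc\,[4\pi\delta^2(r)/m-2/\tau]\Psi$ for $L$ and $a_sc\,[4/(mr^2)-2/\tau]\Psi$ for $T$, where

$$c=\ln\frac{|z_0z_1|}{z_c^2}-\frac32 .\tag{13}$$

Both equal $(\partial_\tau-\nabla^2/m)(-a_sc\ln r^2\,\Psi)$. By Eq. (11), this determines $\Psi^{(1)}$ up to a homogeneous solution that is fixed at small $p$.

*The limit of small $p$.* Write

$$Q^2\tilde\Psi^{(1)}\to a_s\Gamma(\epsilon)\Big(\frac{4\pi\mu^2}{Q^2}\Big)^\epsilon\Big[\int d\xi\,R+(0\leftrightarrow1)\Big].$$

For $L$, set $p=0$ in Eq. (10) and take partial fractions in $k^2$. Using $m'-\nu=\bar\xi^2m$, we find through $O(\epsilon)$

$$\begin{aligned}\frac{R_L}{2M}&=-\frac{P_\epsilon}{\xi}\nu^{-\epsilon}-\frac{m'}{z_0\xi^2}\Big[(2-\xi-\xi'+\epsilon\xi\xi')\frac{m'^{1-\epsilon}-\nu^{1-\epsilon}}{m'-\nu}-2m'^{-\epsilon}\Big]\\ &=\frac{\bar\xi(1+\xi z_0)-P}{\xi}+\epsilon\Big[\xi-\bar\xi z_0+\Big(\frac1\xi+\frac{\bar\xi z_0^2}{z_1}\Big)\ln m'-\frac{\bar\xi}{z_1}\ln\nu\Big].\end{aligned}\tag{14}$$

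For $T$, the instantaneous exchange is odd in $k'$ and vanishes. The vertex term has the denominator $(k'^2+m'Q^2)(k^2+\nu Q^2)$ and a numerator proportional to $\mathcal T(k+\xi p/z_1,k',k)$, where

$$\mathcal T(A,B,C)=\tfrac14(2A^j-\xi'\gamma^j\hat A)(w\gamma^i\hat B-\bar w\hat B\gamma^i)(2C^j-\xi\gamma^j\hat C).$$

Expand to first order in $p$ and introduce a Feynman parameter, with $m_\lambda=\lambda m'+\bar\lambda\nu$. This gives

$$R_i=-\frac{P_\epsilon}{\xi}\nu^{-\epsilon}\,\Gamma_i+\frac{1}{z_0\xi^2}\int_0^1\! d\lambda\,m_\lambda^{-\epsilon}\Big[\Big(\frac{\xi}{z_1}+\bar\xi\lambda\Big)T_1-\bar\xi\bar\lambda\,T_2+\bar\xi\lambda\,T_3\Big].\tag{15}$$

Here $T_n$ is $\mathcal T$ with $p$ in slot $n$ and the other two slots contracted. We evaluate them with

$$\gamma^j\hat A\gamma^j=2\epsilon\hat A,\quad \gamma^j\hat A\hat B\gamma^j=2\hat B\hat A-2\epsilon\hat A\hat B,\quad \gamma^j\hat A\hat B\hat C\gamma^j=-2\hat C\hat B\hat A+(2+2\epsilon)\hat A\hat B\hat C .$$

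With $G_1=\gamma^i\hat p$ and $G_2=\hat p\gamma^i$, through $O(\epsilon)$,

$$\begin{aligned}T_1&=z_1G_1-\bar\xi\bar wG_2+\epsilon\,[\xi'G_2-\xi G_1+\xi\xi'(G_1-\bar wG_2)],\\ T_2&=(1-\epsilon)(2-\xi-\xi')(wG_1-\bar wG_2)+\epsilon\,\xi\xi'[(2-\bar w)G_2-(1+\bar w)G_1],\\ T_3&=\bar\xi wG_1-(1-\xi')\bar wG_2+\epsilon\,[\xi G_1-\xi'G_2-\xi\xi'\bar wG_1].\end{aligned}\tag{16}$$

With $\beta=\xi/(\bar\xi z_1)$, the parameter integrals are

$$\int_0^1\! d\lambda\ln m_\lambda=\ln m'-1+\beta\ln\frac{m'}{\nu},\qquad \int_0^1\! d\lambda\,(2\lambda-1)\ln m_\lambda=\frac12+\beta-\beta(1+\beta)\ln\frac{m'}{\nu}.$$

All terms in $1/w$ and $1/\xi^2$ cancel, leaving

$$\begin{aligned}mR_i={}&z_1G_1\Big\{-\frac{\bar\xi^2}{\xi}+\epsilon\Big[\frac{w^2}{\xi z_1^2}\ln\frac{m'}{\nu}+\frac{\bar\xi^2}{\xi}\ln\nu-\frac{\bar\xi}{\xi}-\frac{\bar\xi}{z_1}\Big]\Big\}\\ &-z_0G_2\Big\{-\frac1\xi+\epsilon\,\frac{\ln m'-\bar\xi}{\xi}\Big\}.\end{aligned}\tag{17}$$

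The exchange $0\leftrightarrow1$ swaps $z_1G_1$ and $-z_0G_2$, whose sum is $m\Gamma_i$.

The only non-elementary integral in Eqs. (14) and (17) is

$$\int_0^1\frac{d\xi}{\xi}\ln\frac{m'}{m}=-\frac{\pi^2}{6}-{\rm Li}_2\Big(-\frac{z_0}{z_1}\Big).$$

Its sum with $0\leftrightarrow1$ is $\frac12\ln^2(z_0/z_1)-\pi^2/6$. Apart from $c\ln m$, the other $O(\epsilon)$ terms add up to $3$ for $L$ and $3-c$ for $T$. With $\delta_T=1$ for $T$ and $0$ for $L$,

$$\int d\xi\,R+(0\leftrightarrow1)=\Gamma_{L,i}\,\big[-c+\epsilon\,(c\ln m+\mathcal C-c\,\delta_T)\big],\qquad \mathcal C=\frac12\ln^2\frac{z_0}{z_1}-\frac{\pi^2}{6}+3 .\tag{18}$$

The factor $\Gamma(\epsilon)(Q^2)^{-1-\epsilon}$ is the Laplace transform of $\tau^\epsilon/\epsilon$. At small $p$, the Fourier transform of $\ln r^2\,\Psi(\tau)$ is $[\ln(4\tau/m)-\gamma_E+\delta_T]\tilde\Psi(\tau)$. Matching to Eq. (18) gives, for both polarizations,

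$$\Psi^{(1)}=a_s\big[\mathcal C-c\,\Lambda(r)\big]\Psi,\qquad \Lambda(r)=\frac1\epsilon+\ln(\pi e^{\gamma_E}\mu^2r^2).\tag{19}$$

The pole multiplies the $d$-dimensional $\Psi$.

For radiation, $z_0=z$ and $z_1=1-z<0$. The $+i0$ on $m$, $m'$ and $\nu$ amounts to $z_1\to z_1+i0$ at fixed $\xi$. The cutoff restricts $|z_2|$, so $c$ stays real, while

$$\mathcal C=\tfrac12\big[\ln(1-\alpha)+i\pi\big]^2-\frac{\pi^2}{6}+3 .\tag{20}$$

### C. Scattering amplitudes

The $qg$ component of a dressed quark is $\sqrt{\alpha_s/(\xi z)}\,t^a\varphi^j(\xi,y)$, where $\xi$ is the gluon fraction. The $q\bar q$ component of a dressed gluon is $\sqrt{\alpha_s/z}\,t^a\omega^j$, with quark fraction $\zeta$ and

$$\omega^j(\zeta,y)=-\frac{i}{2\pi}\,\frac{\zeta\gamma^j\hat y-\bar\zeta\hat y\gamma^j}{y^2},\qquad y=x_q-x_{\bar q}.$$

Corrections to the normalization are scaleless. From now on $\Phi_{01}(z_0)$ and $\Phi^j_{012}(z_0,z_2)$ denote the tree-level kernels, with $z_1$ fixed by momentum conservation.

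For an incident quark, the Born amplitude in Eq. (1) is

$$\mathcal A_0=\int_{x_0}\Phi_{01}(z)\,(V_0-V_1).\tag{21}$$

Let $\langle\!\langle\dots\rangle\!\rangle=\alpha_{em}\langle{\rm tr}\dots\rangle/(8\pi^2N_c)$. The trace runs over quark color and helicity, and gluon indices are summed. Define

$$n(z,x_1)=\langle\!\langle\mathcal A_0\mathcal A_0^\dagger\rangle\!\rangle,\qquad\sigma_0(z)=\int_{x_1}n(z,x_1),$$

with $\sigma_0=0$ for $z<1$. The color factor is $S_{00'}-S_{01}-S_{10'}+1$, where $S_{mn}={\rm tr}\,V_mV_n^\dagger/N_c$ and the prime refers to the conjugate amplitude. The dipole cross section is the impact-parameter integral of $2\langle1-S_{mn}\rangle$. Thus $\sigma_0$ is Eqs. (1)–(3) of Ref. [3] at zero quark mass.

The $qg$ component of the commutator, without its factor $\sqrt{\alpha_s/(\xi z)}$, is

$$\mathcal A_{qg}=\int_{x_0}\Big[\Phi^j_{012}(z,-\xi z)\big(t^aV_0-U_2^{ab}V_1t^b\big)+\Phi_{01}(\bar\xi z)\,\varphi^j(\xi,x_{20})\,U_2^{ab}(V_0-V_1)t^b\Big].\tag{22}$$

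The one-quark component has three $O(\alpha_s)$ corrections. The first is the factor (19) inserted in Eq. (21). In the second, $\mathcal J$ absorbs the gluon of the dressed quark. It equals $\alpha_s\int(d\xi/\xi)\int_{x_0,x_2}\mathcal B$, with

$$\mathcal B=\Phi^j_{012}(\bar\xi z,\xi z)\,\varphi^j(\xi,x_{20})\,\big(U_2^{ab}t^aV_0t^b-C_FV_1\big).\tag{23}$$

In the third, $\mathcal J$ annihilates a pair in the $qq\bar q$ component. Second-order perturbation theory (see also Ref. [17]) gives that component as

$$\frac{\alpha_s}{\xi z}\,\frac{t^a\otimes t^a}{k^2/\nu+l^2/\nu'}\Big[\frac{(\zeta\gamma^j\hat l-\bar\zeta\hat l\gamma^j)\otimes(2k^j-\xi\gamma^j\hat k)}{\nu'k^2}-\frac{4}{\xi z}\Big].$$

Here $l$ is the relative momentum of the created pair, $\nu=\xi\bar\xi z$ and $\nu'=\zeta\bar\zeta\xi z$. We Fourier transform as in Sec. II A and annihilate the antiquark with the original quark, which brings a fermionic minus sign. The result is

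$$\begin{aligned}\mathcal A_{\rm ann}=\frac{\alpha_s}{4\pi^2}\int_0^1\!\frac{dz_0}{z-z_0}\int_{x_0,x_2}&\frac{V_1t^aV_2^\dagger V_0t^a-C_FV_1}{y^2+\zeta\bar\zeta x_{12}^2/\bar\xi}\\ \times&\Big[\frac{\zeta\gamma^j\hat x_{12}-\bar\zeta\hat x_{12}\gamma^j}{x_{12}^2}\,\Phi_{02}(z_0)\,(2y^j-\xi\gamma^j\hat y)+4\zeta\bar\zeta\,\Phi_{02}(z_0)\Big],\end{aligned}\tag{24}$$

with $\bar\xi=z_0/z$, $\zeta=(z-1)/(z-z_0)$ and $y=\zeta x_1+\bar\zeta x_2-x_0$.

For an incident gluon, let the final quark be at $x_1$ with fraction $\zeta z$ and the antiquark at $x_0$. Put $z_0=1-\bar\zeta z$. Without its factor $\sqrt{\alpha_s/z}$, the amplitude is

$$\begin{aligned}\mathcal A_{q\bar q}=\int_{x_2}\Big[&\Phi^j_{012}(z_0,z)\big(V_2t^aV_2^\dagger-V_1t^aV_0^\dagger\big)+\Phi_{21}(1+\zeta z)\,\omega^j(\zeta+\alpha,x_{20})\,(V_2-V_1)t^aV_0^\dagger\\ &-\omega^j(\zeta,x_{12})\,\Phi_{02}(z_0)\,V_1t^a(V_2^\dagger-V_0^\dagger)\Big].\end{aligned}\tag{25}$$

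The only other terms of this order have the created pair annihilating into the photon [18]. Their amplitudes are proportional to $Z_u+Z_d+Z_s=0$.

## III. Analytical results

We first locate the divergences. In Eqs. (21), (22) and (25) the form $X^2$ is negative definite, so the kernels decay exponentially. The singularity $1/(X^2+i0)$ at separated points occurs only in Eq. (23). That term enters linearly and is a well-defined distribution. When all points coincide, the Wilson-line factors vanish. No inverse powers of single quark fractions appear, so their endpoints give only integrable logarithms.

Besides $\xi\to0$, four logarithmic regions remain:

- $x_{20}\to0$ in Eq. (23);
- $x_{21}\to0$ in the square of Eq. (22);
- $x_{21}\to\infty$ in the square of Eq. (22);
- $x_{01}\to\infty$ in the square of Eq. (25).

In each region the integrand becomes a Born term times $\varphi^{j\dagger}\varphi^j$ or $\omega^j\omega^{j\dagger}$. In the first two this follows from Eq. (5) at large relative momentum, and in the last two from the unitarity of the distant Wilson line. Both arguments hold in $d$ dimensions.

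We subtract these limits inside or outside the radius

$$r_0=2e^{-\gamma_E}/\mu_F,$$

where $\mu_F$ is the factorization scale. Then $\Lambda_0\equiv\Lambda(r_0)=1/\epsilon+\ln(4\pi e^{-\gamma_E}\mu^2/\mu_F^2)$ is exactly the $\overline{\rm MS}$ pole. The $d$-dimensional transform of $k/k^2$ is $iy\,\Gamma(d/2)/(2\pi^{d/2}|y|^d)$. With $P_g(\zeta)=\zeta^2+\bar\zeta^2$, it gives

$$\int_{|y|<r_0}\!\!\varphi^{j\dagger}\varphi^j=-\int_{|y|>r_0}\!\!\varphi^{j\dagger}\varphi^j=\frac{P_\epsilon\Lambda_0}{2\pi},\qquad \frac2d\int_{|y|>r_0}\!\!\omega^j\omega^{j\dagger}=-\frac{(P_g-2\epsilon\zeta\bar\zeta)\Lambda_0}{2\pi}.\tag{26}$$

Let $L_0=\ln(z/z_c)$ and $L_1=\ln[(z-1)/z_c]$, so that $c=L_0+L_1-\frac32$. In the quark channel, Eq. (19) and the first three regions contribute, in that order,

$$\begin{aligned}&a_s\Lambda_0\Big\{\Big[-2c+2\Big(2L_0-\frac{3+\epsilon}{2}\Big)+\Big(2L_1-\frac{3+\epsilon}{2}\Big)\Big]\sigma_0(z)-\int\frac{d\xi}{\xi}P_\epsilon\,\sigma_0(\bar\xi z)\Big\}\\ &=-a_s\Lambda_0\int_0^1\frac{d\xi}{\xi}P(\xi)\big[\sigma_0(\bar\xi z)-\sigma_0(z)\big]+a_s\Big[\int_0^1 d\xi\,\xi\,\sigma_0(\bar\xi z)-\frac32\sigma_0(z)\Big].\end{aligned}\tag{27}$$

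The ultraviolet poles have cancelled. The fourth region, counting both quark and antiquark, contributes

$$-\frac{\alpha_s}{2\pi}\int_\alpha^1d\zeta\,\big[\Lambda_0P_g(\zeta)-2\zeta\bar\zeta\big]\sigma_0(\zeta z).\tag{28}$$

The poles left in Eqs. (27) and (28) are the DGLAP kernels acting on the Born term. They are absorbed in the $\overline{\rm MS}$ quark and antiquark densities.

Next consider $\xi\to0$. Put $\kappa_n=ix_{2n}/(\pi x_{2n}^2)$ and $\kappa_{mn}=\kappa_m\cdot\kappa_n^*$. Then $\varphi^j(\xi,x_{2n})\to-\kappa_n^j$ and $\Phi^j_{012}\to(\kappa_0-\kappa_1)^j\Phi_{01}$. The factor multiplying $\Phi_{01}$ in the real amplitude becomes

$$(\kappa_0-\kappa_1)t^aV_0-U_2^{ab}(\kappa_0V_0-\kappa_1V_1)t^b .$$

For the virtual amplitude, rewrite Eq. (19) using $\int_{x_2}|\kappa_0-\kappa_1|^2=2\Lambda(x_{01})/\pi$, and restore the scaleless normalization $-C_F\kappa_{00}/2$. The corresponding factor is

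$$(\kappa_{00}-\kappa_{01})\big(U_2^{ab}t^aV_0t^b-C_FV_0\big)-\tfrac12C_F\kappa_{11}(V_0-V_1).$$

Now square the real term, add the two interferences with the Born term, and use

$$\frac{1}{N_c}U_2^{ab}\,{\rm tr}(t^aV_mt^bV_n^\dagger)=C_FS_{mn}+\frac{N_c}{2}(S_{m2}S_{2n}-S_{mn}).$$

The terms proportional to $C_F$ cancel. The coefficient of $\ln(1/z_c)$ is the Born cross section with its color factor replaced by $\dot S_{00'}-\dot S_{01}-\dot S_{10'}$, where

$$\dot S_{mn}=\frac{\alpha_sN_c}{2\pi^2}\int_{x_2}\frac{x_{mn}^2}{x_{2m}^2x_{2n}^2}\,(S_{m2}S_{2n}-S_{mn}).$$

This is the Balitsky-Kovchegov evolution [19] of the target with $\ln z_c$. The cutoff therefore cancels at $O(\alpha_s)$.

We may thus evolve the target up to any plus momentum $z_fq^+$, the same evolution variable as in NLO DIS [9,10], and send $z_c\to0$. With $\xi_f=\alpha z_f$, this replaces $d\xi/\xi$ by

$$\int_0^{\xi_m}\frac{d\xi}{[\xi]_f}F(\xi)\equiv\int_0^{\xi_m}\frac{d\xi}{\xi}\big[F(\xi)-F(0)\big]+F(0)\ln\frac{\xi_m}{\xi_f}.$$

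**Collecting all terms gives the NLO cross section.** Let $x_\gamma$ be the fraction of the projectile hadron's plus momentum carried by the pair. Then

$$\frac{d\sigma^{DY}}{dM^2\,d\ln x_\gamma\,d^2p_T}=\frac{\alpha_{em}}{3\pi M^2}\sum_fZ_f^2\int_{x_\gamma}^1\frac{x_\gamma\,d\alpha}{\alpha^2}\Big[(q_f+\bar q_f)\,\sigma_q+g\,\sigma_g\Big],\tag{29}$$

with the parton densities evaluated at $x_\gamma/\alpha$ and $\mu_F$. The quark channel is

$$\begin{aligned}\sigma_q={}&\sigma_0(z)+a_s\int_0^{1-\alpha}\!d\xi\,\xi\,\sigma_0(\bar\xi z)+2\,{\rm Re}\int_{x_1}\langle\!\langle(\mathcal A_V+\mathcal A_{\rm ann})\mathcal A_0^\dagger\rangle\!\rangle\\ &+\alpha_s\int_0^{1-\alpha}\!\frac{d\xi}{[\xi]_f}\int_{x_1,x_2}\Big\{\langle\!\langle\mathcal A_{qg}\mathcal A_{qg}^\dagger\rangle\!\rangle-\frac{C_F}{2\pi^2x_{21}^2}\Big[\theta(r_0-|x_{21}|)\,P\Big(\frac{\xi}{1-\alpha}\Big)n(z,x_1)\\ &\hspace{14em}+\theta(|x_{21}|-r_0)\,P(\xi)\,n(\bar\xi z,x_1)\Big]\Big\},\end{aligned}\tag{30}$$

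where

$$\begin{aligned}\mathcal A_V={}&a_s\int_{x_0}\Phi_{01}(z)(V_0-V_1)\Big\{\Big(\frac32-\ln\frac{1-\alpha}{\xi_f^2}\Big)\ln\frac{x_{01}^2}{r_0^2}+\frac12\big[\ln(1-\alpha)+i\pi\big]^2-\frac{\pi^2}{6}+\frac94\Big\}\\ &+\alpha_s\int_0^1\frac{d\xi}{[\xi]_f}\int_{x_0,x_2}\Big\{\mathcal B-\theta(r_0-|x_{20}|)\frac{C_FP(\xi)}{2\pi^2x_{20}^2}\Phi_{01}(z)(V_0-V_1)\Big\}.\end{aligned}\tag{31}$$

The constant $9/4$ combines Eq. (20) with the last term of Eq. (27). The gluon channel is

$$\begin{aligned}\sigma_g={}&\frac{\alpha_s}{\pi}\int_\alpha^1d\zeta\,\zeta\bar\zeta\,\sigma_0(\zeta z)+\frac{\alpha_s}{2C_F}\int_0^{1-\alpha}\!d\zeta\int_{x_0,x_1}\Big\{\langle\!\langle\mathcal A_{q\bar q}\mathcal A_{q\bar q}^\dagger\rangle\!\rangle\\ &\qquad-\theta(|x_{01}|-r_0)\frac{C_F}{2\pi^2x_{01}^2}\big[P_g(\zeta+\alpha)\,n(1+\zeta z,x_1)+P_g(\zeta)\,n(\bar\zeta z,x_0)\big]\Big\}.\end{aligned}\tag{32}$$

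All integrals are now finite and are taken at $d=2$. Equation (29) is independent of $\mu_F$ and $z_f$ up to $O(\alpha_s^2)$.

The formulas hold for each photon polarization. Off-diagonal elements of the density matrix follow by taking different polarizations in the two amplitudes and writing $2\,{\rm Re}$ as the sum of the two interferences. They therefore also give the lepton angular distribution at NLO.

The Fierz identity reduces the color factors to dipoles $S_{mn}$ and products of two dipoles. A trace of four Wilson lines survives only in Eq. (24) and in the interference of the last two terms of Eq. (25), both times at relative order $1/N_c^2$. At large $N_c$, where averages of products factorize, the cross section needs no target input beyond the dipole amplitude of NLO DIS.

Besides the cancellation of divergences, we have three checks.

*DIS.* For $z_0,z_1>0$, Eq. (19) agrees with the one-loop wave functions of Refs. [9,10] in conventional dimensional regularization. The agreement holds for both polarizations and includes the constant.

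*Spurious cuts.* The state $\mathcal J|z\rangle$ can have no absorptive part, since an isolated quark is stable. Take $L$ at $p=0$. Adding the $qg$ component to Eq. (10) cancels the three-parton denominator, which amounts to setting $\nu=0$ in Eq. (14). At $d=2$ the remaining integrand for line 0 is

$$\alpha_sC_F\,\frac{4M(\xi+\xi')m'}{z_0\xi^2}\,\frac{1}{Q^2\,(k^2+m'Q^2)} .$$

It has a timelike pole for $w>0$. The annihilation term exists on exactly that range, and it gives the same expression with $1/Q^2$ replaced by $m'/k^2$. The pole cancels in the sum, which tests the sign and normalization of that term.

*Small transverse momentum.* This check relies on power counting and is not used in the derivation. For $p_T\ll M$ the Born term is dominated by transverse photons with $|z_1|\sim p_T^2/M^2$. Consider gluons with $\xi>\xi_*$, where $|z_1|\ll\xi_*\ll1$. A virtual gluon then stays close to the quark, the color factor in Eq. (23) becomes $C_F(V_0-V_1)$, and Eq. (24) is suppressed. We may again set $\nu=0$, and only $T_1$ survives in Eq. (15). The relative correction to the Born amplitude is

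$$a_s\Gamma(\epsilon)\int_{\xi_*}^1\frac{d\xi}{\xi}\,(\bar\xi^2-\epsilon\xi)\Big(\frac{4\pi\mu^2}{\xi\bar\xi Q^2}\Big)^\epsilon .$$

Real emission reduces to the second term of Eq. (22). It gives the convolution in the first line of Eq. (27), with $\Lambda_0$ replaced by $\Lambda(b)$, where $b=|x_0-x_0'|$ is conjugate to $p_T$. Add the counterterm at $r_0=b$, and put $\mathcal L=\ln(M^2b^2e^{2\gamma_E}/4)$. Apart from the convolution with $a_s\xi$, the relative correction to the cross section is

$$a_s\Big[-\mathcal L^2+3\mathcal L-8+\frac{\pi^2}{3}+(\mathcal L+\ln\xi_*)^2-\frac32\Lambda(b)\Big].\tag{33}$$

The last two terms depend on $M$ only through $\xi_*M^2$ and belong with the softer gluons. The first three are the known Sudakov logarithms [20] and the rational constant of the quark form factor. As in other small-$x$ processes [21], this broadening grows with the hard scale and is not part of the dipole amplitude. A mass-independent primordial momentum, such as the one used in Ref. [3], cannot represent it over a wide range of $M$.

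The result has limits. It is eikonal and omits Reggeon exchange, as does Ref. [3]. It covers pairs with $M\ll p_T$ while $M$ is perturbative, but real photons would also need a fragmentation function or isolation. Sudakov logarithms require resummation at $p_T\ll M$, and the numerical treatment of the rapidity subtraction needs the same care as in hadron production [22]. We have not evaluated Eq. (29) numerically or compared it with data.

To summarize, we have obtained the complete $O(\alpha_s)$ correction to the color dipole formula for inclusive dilepton production by light quarks. It includes the gluon channel, cancels the leading dependence on the factorization scales, and introduces no new parameter. The process-dependent correction that lowest-order calculations assume to be contained in the DIS fit is now an explicit expression, and DY and DIS can be treated at the same order with the same dipole amplitude.
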